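\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Guarding Polyhedra May Take Half of the Faces\\ and More Than Half of the Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Art Gallery problem in general polyhedra in $\R^3$, where each guard is a whole face or a whole edge.

We show that the worst-case number of face guards for a polyhedron with $f$ faces is
$$\left(\frac 12-o(1)\right)f,$$
for both open and closed guards. The previous lower bounds, $\lfloor f/4\rfloor$ and $\lfloor f/5\rfloor$ respectively, were conjectured to be tight by Viglietta.

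The same method gives polyhedra with $m$ edges, homeomorphic to a ball, that require
$$\left(\frac 7{13}-o(1)\right)m$$
edge guards. If cavities are allowed, the constant rises to $8/13$. Thus not even half of the edges are always enough, whereas Urrutia conjectured that one sixth are.

Finally, we prove that $2m/3$ edge guards suffice for every triangulated polyhedron.
\end{abstract}

\section{Introduction}\label{s:1}

\subsection*{Background}

The \emph{Art Gallery} problem asks how many guards are needed to see all of a given enclosure. For a simple polygon with $n$ vertices the worst-case answer is $\lfloor n/3\rfloor$, and the guards may be put at vertices~\cite{chvatal}. A polyhedron, however, can contain points that see no vertex, as in Seidel's example (see~\cite[Chapter~10]{art}). So in three dimensions one takes edges or faces as guards. A point is guarded when it sees at least one point of a guard. A guard is \emph{closed} or \emph{open} according as it includes its relative boundary or not.

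Urrutia~\cite{urrutia} described polyhedra with $m$ edges that need about $m/6$ edge guards, and proposed the following.

\begin{conjecture}[Urrutia]\label{con:edges}
Every polyhedron of genus $0$ with $m$ edges can be guarded by $m/6+O(1)$ closed edge guards.
\end{conjecture}

The first non-trivial upper bound, $27m/32$, is due to Cano, T\'oth, and Urrutia~\cite{cano}. With Viglietta they lowered it to $5m/6$, and to $29m/36$ when all faces are triangles~\cite{cano2}. For orthogonal polyhedra the conjectured bound is $m/12+O(1)$. Benbernou et al.~\cite{cccg} obtained roughly $11m/72$, and Viglietta~\cite{tworeflex} obtained roughly $m/8$, in genus $0$, when the reflex edges have only two directions. The latter paper argues that edges play the role in polyhedra that vertices play in polygons. Our starting point is to test this analogy on general polyhedra.

Face guards were introduced by Souvaine, Veroy, and Winslow~\cite{svw}. They proved that the worst-case number of closed face guards for a polyhedron with $f$ faces lies between $\lfloor f/5\rfloor$ and $\lfloor f/2\rfloor$. The upper bound comes from choosing either all the faces that look up or all those that look down. Viglietta~\cite{faceguards} improved it to $\lfloor f/2\rfloor-1$, extended it to open guards, and gave a lower bound of $\lfloor f/4\rfloor$ for these. He conjectured that the lower bounds are the truth.

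\begin{conjecture}[Viglietta]\label{con:faces}
Every polyhedron with $f$ faces can be guarded by $f/5+O(1)$ closed face guards, and by $f/4+O(1)$ open face guards.
\end{conjecture}

\subsection*{Our contributions}

Our main result settles the face guard problem for general polyhedra asymptotically. It is the upper bound that is correct.

\begin{theorem}\label{t:faces}
For every $\eps>0$ and every sufficiently large $f$, there is a polyhedron with $f$ faces, homeomorphic to a ball, that requires at least $(1/2-\eps)f$ closed face guards. Hence the worst-case number of (open or closed) face guards is $(1/2-o(1))f$.
\end{theorem}

Edges behave worse than faces: one half of them may fail to be enough.

\begin{theorem}\label{t:edges}
For every $\eps>0$ there are polyhedra with arbitrarily many edges $m$, homeomorphic to a ball, that require at least $(7/13-\eps)m$ closed edge guards. Among polyhedra with cavities, some require at least $(8/13-\eps)m$.
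\end{theorem}

So Conjectures~\ref{con:edges} and~\ref{con:faces} are both false. Moreover, while the vertices of a simple polygon can be split into three guarding sets, a polyhedron need not have two disjoint guarding sets of edges. In the other direction, we improve the upper bound for triangulated polyhedra.

\begin{theorem}\label{t:triang}
Every polyhedron with $m$ edges whose faces are triangles can be guarded by $2m/3$ closed edge guards, regardless of its genus and cavities. For every $\eps>0$, some such polyhedra with arbitrarily large $m$ require at least $(1/2-\eps)m$.
\end{theorem}

We do not determine the exact constant for edge guards. Our constructions use many directions, so they leave the $m/12$ conjecture for orthogonal polyhedra open.

\subsection*{Proof outline}

The lower bounds quoted above use separate pockets, each of which needs a guard of its own. We use long thin obstacles instead, each of which passes close to many others.

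In Section~\ref{s:3} we build a \emph{cage}: a family of disjoint prisms that surrounds a point and hides from it one prescribed face or edge of every prism. Its frame consists of prisms in three directions, as in Seidel's polyhedron. Each wall is made of overlapping prisms, like a Venetian blind, so that every prism hides the prescribed part of the next.

In Section~\ref{s:4} we arrange disjoint copies of an arbitrary pointed solid so that any positive fraction of their tips forms a cage somewhere. The copies are indexed by words, and every combinatorial line produces cages, so the density Hales--Jewett theorem~\cite{fk} applies. This theorem has been used in geometry by Pach, Tardos, and T\'oth~\cite{ptt} for lines in space, and by Dobbins and Lee~\cite{dl} for transversals of the facets of a polytope. Ramsey properties of intersecting lines in $\R^3$ were also established by Davies~\cite{davies} and Tomon~\cite{tomon}. The additional difficulty here is that our objects have thickness, and must interlock without touching.

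The outcome is that almost every tip needs two guards. In Section~\ref{s:5} we apply this to a square pyramid, and in Section~\ref{s:6} to a solid with four tips and only $13$ edges. Section~\ref{s:7} proves Theorem~\ref{t:triang}.

\section{Definitions}\label{s:2}

A \emph{polyhedron} is a compact connected 3-manifold with boundary in $\R^3$ that is a finite union of tetrahedra. As in~\cite{faceguards}, faces may have holes, and the boundary may be disconnected, in which case the polyhedron has \emph{cavities}. Two points \emph{see} each other if the segment between them lies in the polyhedron. From now on all guards are closed. Given a viewpoint $p$, a point $u$ is \emph{hidden} by a set if the open segment $pu$ meets the interior of that set. We use this term in the plane as well.

Points of $\R^3$ are written $(q,t)$, where $q\in\R^2$ and $t$ is the \emph{height}. The \emph{section} of a set $X$ at height $t$ is $X(t)=\{q:(q,t)\in X\}$. A \emph{copy} of $X$ is its image under an affine bijection that preserves heights.

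A \emph{tile} is a convex polygon $Q$ with a \emph{mark} $M$, which is either a vertex or, if $Q$ is a parallelogram, a closed side. The \emph{direction} of the tile is the vector $e$ from the centroid of $Q$ to the midpoint of $M$. In both cases
\begin{equation}\label{e:tile}
M-e\subseteq Q.
\end{equation}

A \emph{beam} is an infinite prism whose section at height $t$ is $o+tv+Q$, where $Q$ is a tile and $o,v\in\R^2$. We call $v$ its \emph{velocity}. The mark and the centroid of $Q$ sweep out the \emph{mark} and the \emph{axis} of the beam. Two beams are \emph{$L$-separated} if, at every height, their axes are more than $L$ apart.

A finite family of beams is a \emph{cage} around $p$ if $p$ lies in no beam, and every ray from $p$ has an initial segment that misses all marks and ends in the interior of a beam.

\begin{remark}\label{r:stable}
By compactness of the sphere of directions, these segments can be chosen inside one ball, which we call the \emph{ball of the cage}. We may also keep them uniformly away from the marks, and their endpoints uniformly deep inside the beams. Hence the defining property survives when the beams are replaced by convex sets whose bounding planes, within this ball, are sufficiently close to the original ones.
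\end{remark}

A \emph{tower} is a union of polyhedra $K_1,\dots,K_s$, where $K_i$ lies in the slab $i-1\leqslant t\leqslant i$. A bounding plane of this slab is an \emph{end} of $K_i$ if it meets $K_i$ in a finite non-empty set of points, near each of which $K_i$ coincides with a convex cone. These points are the \emph{tips}. Ends and tips of different $K_i$ are counted separately.

Fix a small $\tau>0$. The points of $K_i$ at distance strictly between $0$ and $\tau$ from an end form disjoint convex pieces, one for each tip, called \emph{caps}. For a tip $\phi$ with horizontal position $\psi_\phi$, the section of its cap at distance $d$ from the end is
$$\psi_\phi+d\,Q_\phi,$$
where $Q_\phi$ is a fixed convex polygon. To \emph{mark} a tip is to choose one edge incident to it or, if $Q_\phi$ is a parallelogram, one closed face incident to it. This makes $Q_\phi$ a tile.

\section{Cages}\label{s:3}

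Throughout this section the viewpoint is the origin, and all rays start there. We first build a single blind, in the plane.

\begin{lemma}\label{l:blind}
Let $Q$ be a tile with direction $e$. Let $I$ be a closed angle with apex at the origin that does not contain $-e$ and lies in a closed half-plane bounded by the line $\R e$. Let $a$ be the bounding ray of $I$ nearer to $e$. For every $R$ there are translates $Q_0,\dots,Q_n$ of $Q$ such that:
\begin{itemize}
\item[(i)] their centroids are at distance at least $R$ from the origin and from each other, and at distance at most $|e|$ from $I$;
\item[(ii)] every ray in $I$ meets the interior of some $Q_i$;
\item[(iii)] for $i\geqslant 1$, the mark of $Q_i$ is hidden by $Q_{i-1}$;
\item[(iv)] if $e\in a$, then $Q_0$ hides its own mark, and otherwise the centroid of $Q_0$ lies on $a$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q$ have its centroid at the origin. Suppose that $c'+e=\lambda c$ with $\lambda>1$. By~(\ref{e:tile}),
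$$\frac{c'+M}{\lambda}=c+\frac{M-e}{\lambda}\subseteq c+\operatorname{int}Q.$$
Thus $c+Q$ hides the mark of $c'+Q$. In particular, a distant translate centered on the ray through $e$ hides its own mark.

Choose linear coordinates in which $e=(0,1)$ and $I\subseteq\{x\geqslant 0\}$. This changes distances by a bounded factor, which is harmless because $R$ can be increased. Let $b$ be the other bounding ray of $I$.

We first choose $c_0=(x_0,s_0x_0)\in I$ with $x_0>0$. If $e\notin a$, take $c_0\in a$ with $x_0\geqslant R$. If $e\in a$, take $c_0=(x_0,R)$, with $x_0$ so small that $c_0+Q$ still hides its own mark and its interior still meets $a$. For $i\geqslant 1$ put
$$x_i=x_0+iR,\qquad s_i=s_{i-1}-\frac 1{x_i},\qquad c_i=(x_i,s_ix_i),$$
and let $Q_i=c_i+Q$. Then $c_i+e=(x_i/x_{i-1})\,c_{i-1}$, which gives~(iii).

The harmonic series diverges, so $s_i\to-\infty$. Let $n$ be the first index for which $s_n$ is at most the slope of $b$. The points $c_0,\dots,c_{n-1}$ and $c_n+e$ lie in $I$, so~(i) holds.

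Finally, the rays meeting the interior of $Q_i$ form an open arc, and consecutive arcs overlap by~(iii). Their union is connected, contains $a$ and the ray through $c_n$, and omits the ray through $-e$ when $R$ is large. This proves~(ii).
\end{proof}

\begin{lemma}\label{l:cage}
Let three tiles have pairwise non-parallel directions that lie in an open half-plane. For every $L$ there is a cage made of at least four pairwise $L$-separated beams of these tiles, with distinct velocities.
\end{lemma}
\begin{proof}
Number the tiles so that the direction of tile~2 lies between the other two. There are linear coordinates $(x,y,z)$ on $\R^3$ in which the height is $x+y+z$, and the directions of tiles 1, 2, 3 are positive multiples of
$$(2,1,-3),\qquad (1,-1,0),\qquad (-1,-2,3).$$
Indeed, the middle vector is the sum of the others. We place tiles in the plane $\Pi$ of height $0$, and sweep each of them parallel to a coordinate axis. If one tile hides the mark of another in $\Pi$, and both are swept the same way, then the same relation holds for their beams.

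We start with the six families below. The first five come from Lemma~\ref{l:blind}, with $a$ being the ray through the direction of the tile. The sixth is a single tile, centered at distance $R$ along the given ray.
\begin{center}
\begin{tabular}{c|c|l|c|l}
Family & Tile & Angle $I$ & Swept along & On $I\setminus\{0\}$\\ \hline
1 & 3 & $(-1,-2,3)$ to $(-1,1,0)$ & $y$ & $x<0$\\
2 & 3 & $(-1,-2,3)$ to $(-1,0,1)$ & $x$ & $z>0$\\
3 & 1 & $(2,1,-3)$ to $(1,0,-1)$ & $x$ & $z<0$\\
4 & 2 & $(1,-1,0)$ to $(0,-1,1)$ & $z$ & $y<0$, $x\geqslant 0$\\
5 & 1 & $(2,1,-3)$ to $(0,1,-1)$ & $z$ & $y>0$, $x\geqslant 0$\\
6 & 2 & the ray $(1,-1,0)$ & $y$ & $x>0$, $z=0$
\end{tabular}
\end{center}
They are built in this order, each time with $R$ very large compared with $L$ and with all earlier choices. Each family hides all of its own marks.

Beams of one family are $L$-separated by~(i). For beams of different families, it is enough to name a coordinate that is constant on both axes and takes very different values on them.
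\begin{itemize}
\item The coordinate $z$ separates families 2 and 3 from each other, and from families 1 and 6.
\item The coordinate $y$ separates families 4 and 5 from each other, and from families 2 and 3.
\item The coordinate $x$ separates family 6 from families 1, 4, and 5. It also separates family 1, where it is very negative, from families 4 and 5, where it is bounded below independently of $R$.
\end{itemize}

Consider a ray in the plane $y=0$ that is not along the $x$ axis. Its projection to $\Pi$ along $x$ is one of the rays $\pm(-1,0,1)$, so it enters the interior of a beam of family 2 or 3. Likewise, families 1 and 6 block the plane $z=0$ except for the $y$ axis, and families 4 and 5 block the plane $x=0$ except for the $z$ axis. Each excepted axis is blocked within another coordinate plane. Hence every ray in a coordinate plane is blocked. By compactness there are $\rho$ and $\eta\in(0,1)$ such that the six families hide every point $u=(x,y,z)$ with
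\begin{equation}\label{e:hidden}
\|u\|_\infty\geqslant\rho\qquad\text{and}\qquad\min\{|x|,|y|,|z|\}\leqslant\eta\,\|u\|_\infty.
\end{equation}

To block the remaining rays, consider the subset of $\Pi$ given by
$$\min\{|y|,|z|\}\geqslant\frac\eta2\max\{|y|,|z|\}.$$
It consists of four angles. Each meets the line $z=0$, which contains the direction of tile~2, only at the origin. Apply Lemma~\ref{l:blind} to tile~2 and each of these angles, with a still larger $R$, and sweep along $x$. Both $|y|$ and $|z|$ are huge on the new axes, with signs determined by the angle, so all beams remain $L$-separated.

The first tile of each new family is centered on a bounding ray of its angle. For large $R$, its whole beam therefore satisfies~(\ref{e:hidden}) and is hidden. The other new marks are hidden by~(iii). A ray whose projection along $x$ is a ray in one of the four angles is blocked by~(ii), and every other ray is blocked by~(\ref{e:hidden}).

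Thus every ray enters the interior of a beam, and does so before its first marked point, if it has one. We have a cage.

It remains to make the velocities distinct. To the velocity of each beam add $\omega c^\perp$, where $c$ is the centroid of its section at height $0$, the symbol $\perp$ denotes a quarter turn, and $\omega>0$ is small. Two parallel beams whose centroids differ by $d$ get different velocities, and they stay $L$-separated because $|d+t\omega d^\perp|\geqslant|d|$. For non-parallel beams, $L$-separation is an open condition. The cage survives by Remark~\ref{r:stable}.
\end{proof}

\section{Unavoidable cages}\label{s:4}

Let $\mathcal F$ be a family of disjoint copies of a tower, some of whose tips are marked. A point $p$ outside the copies is \emph{caged} if every ray from $p$ has an initial segment with two properties: it ends in the interior of a copy, and it meets the copies only in caps of marked tips, outside their marks. A caged point lies in the interior of the convex hull of $\mathcal F$, and so do these segments.

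\begin{theorem}\label{t:main}
Let $K$ be a tower with at least one tip, and let $0<\eps<1$. There is a finite family $\mathcal F$ of pairwise disjoint copies of $K$ such that, whenever at least an $\eps$ fraction of its tips are marked, some point is caged.
\end{theorem}

Recall that a \emph{combinatorial line} in $\Sigma^n$ is a set of words $\{w(r):r\in\Sigma\}$, where $w(r)$ has the letter $r$ on a fixed non-empty set $J$ of positions and is independent of $r$ elsewhere. We use the following result.

\begin{theorem}[Furstenberg and Katznelson~\cite{fk}]\label{t:dhj}
For every finite alphabet $\Sigma$, every $\theta>0$, and all sufficiently large $n$, every subset of $\Sigma^n$ of density at least $\theta$ contains a combinatorial line.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We proceed in five steps.

\medskip\noindent\emph{Step 1: bundles.}
Let $K$ have $E$ ends, and let $\nu$ be the number of ways to choose a tip of $K$ and a mark for it. Fix an integer $N\geqslant 16\nu E/\eps$. Rotate $K$ about a vertical line by the $N$ multiples of $2\pi/N$, and translate the resulting copies horizontally to make them disjoint. Their union is the \emph{bundle} $\mathcal B$.

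A \emph{triple} consists of three tips of $\mathcal B$ at the same end, with marks whose tiles satisfy the hypothesis of Lemma~\ref{l:cage}. At most $\nu$ marked tips of $\mathcal B$ can have their directions on one ray. So if more than $8\nu$ tips at one end are marked, their directions lie on at least nine rays. Three of these rays lie in a half-open quadrant, and they give a triple.

Consequently every end admits a triple. Also, a marking of $\mathcal B$ that contains no triple has at most $8\nu E\leqslant\eps N/2$ marked tips, which is at most an $\eps/2$ fraction of all tips.

\medskip\noindent\emph{Step 2: alphabets.}
Let all the polygons $Q_\phi$ lie within distance $\Delta$ of the origin. For every triple take a cage from Lemma~\ref{l:cage}, with $L=10\Delta$. For each end $a$, let $\Sigma_a$ be the disjoint union of the cages of the triples at $a$, so that $|\Sigma_a|\geqslant 4$. We regard different $\Sigma_a$ as disjoint. A letter $r\in\Sigma_a$ is a beam whose section at height $u$ is $o_r+uv_r+Q_{\phi(r)}$, for a certain tip $\phi(r)$. Distinct letters of one cage satisfy
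\begin{equation}\label{e:sep}
|o_r-o_{r'}+u(v_r-v_{r'})|>8\Delta\qquad\text{for all }u.
\end{equation}

Perturb the velocities, preserving~(\ref{e:sep}) and the cages, so that the following holds over all alphabets together.
\begin{itemize}
\item[$(*)$] The differences $v_r-v_{r'}$ are non-zero, and different unordered pairs $\{r,r'\}$ give non-parallel differences. No difference is parallel to a non-zero vector of the form $\psi_{\phi_1}-\psi_{\phi_2}-\psi_{\phi_3}+\psi_{\phi_4}$.
\end{itemize}
Then translate the cages far apart, in a horizontal direction parallel to no difference of velocities. Now~(\ref{e:sep}) holds for all distinct $r,r'\in\Sigma_a$, and no beam meets the ball of another cage.

Let $0<h<\tau$, and let $h_a$ be the height at distance $h$ from the end $a$, on the side of its caps. Put $\hat o_r=ho_r-\psi_{\phi(r)}$. For real $\kappa$ and $T$, let $W_r(\kappa,T)$ be the union of prisms whose section at height $u$ is
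$$uv_r+\frac{\kappa\,\hat o_r+\mathcal B(T)}{h}.$$
For $r\in\Sigma_a$, the set $W_r(1,h_a)$ has one prism for each tip $\phi$ at $a$, with section
$$o_r+uv_r+Q_\phi+\frac{\psi_\phi-\psi_{\phi(r)}}{h}.$$
The prism with $\phi=\phi(r)$ is the beam $r$. For small $h$, the others miss the balls of all cages.

For small $h$, the sets $W_r(1,h_a)$ with $r\in\Sigma_a$ are also pairwise disjoint. Indeed, take the prisms given by $(r,\phi)$ and $(r',\phi')$, where $r\neq r'$. If $\psi_\phi-\psi_{\phi(r)}=\psi_{\phi'}-\psi_{\phi(r')}$, they are disjoint by~(\ref{e:sep}). Otherwise their distance tends to infinity as $h\to 0$, by~$(*)$.

Fix such an $h$. Disjointness of non-parallel prisms is an open condition. Together with Remark~\ref{r:stable}, this gives a neighborhood $U_a$ of $(1,h_a)$ such that, for all $(\kappa,T)\in U_a$:
\begin{itemize}
\item[(W1)] the sets $W_r(\kappa,T)$, for $r\in\Sigma_a$, are pairwise disjoint;
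\item[(W2)] the ball of each cage at $a$ meets only those prisms of these sets that correspond to its own beams, and these still form a cage within the ball.
\end{itemize}

\medskip\noindent\emph{Step 3: the family.}
Let $G$ be the total number of triples. Choose $n$ so that Theorem~\ref{t:dhj} holds for every $\Sigma_a$, with $\theta=\eps/(2G)$. Our words are the elements of $\prod_a\Sigma_a^n$. They have positions $j=1,\dots,En$, grouped into one block for each end.

Choose positive numbers $\mu_1\gg\mu_2\gg\dots\gg\mu_{En}\gg 1$ that are algebraically independent over the field generated by the numbers $h_a$ and the coordinates of the velocities. For a position $j$ in block $a$, put
$$\alpha_j(t)=\mu_j(t-h_a),\qquad \beta_j(t)=\mu_j^2(t-h_a)-\mu_j.$$
Let $\sigma_j\in\{-1,0,1\}$ be coefficients that vanish outside block $a$, and whose first non-zero member exists and equals $1$. Put $S_1=\sum\sigma_j\mu_j$ and $S_2=\sum\sigma_j\mu_j^2$. Then
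\begin{equation}\label{e:sums}
\sum_j\sigma_j\beta_j(t)=S_2\,(t-T),\qquad \sum_j\sigma_j\alpha_j(T)=\kappa,
\end{equation}
where
$$T=h_a+\frac{S_1}{S_2},\qquad\kappa=\frac{S_1^2}{S_2}.$$
Both $S_1$ and $S_2$ are dominated by their first terms. So, if $\mu_{En}$ and the ratios $\mu_j/\mu_{j+1}$ are large enough, then $S_2>0$ and $(\kappa,T)\in U_a$ for every such $\sigma$. We fix the $\mu_j$ in this way.

For a word $w$ define
$$\ell_w(t)=\sum_j\beta_j(t)\,v_{w_j},\qquad b_w(t)=\sum_j\alpha_j(t)\,\hat o_{w_j}.$$
Let $\mathcal B_w$ be the copy of $\mathcal B$ with sections
$$\mathcal B_w(t)=\ell_w(t)+\delta\,\bigl(b_w(t)+\mathcal B(t)\bigr).$$
The family $\mathcal F$ consists of the copies of $K$ in all the $\mathcal B_w$. The number $\delta>0$ is chosen last, and must be small enough for the finitely many conditions below.

\medskip\noindent\emph{Step 4: disjointness.}
We first determine when the graphs of two functions $\ell_w$ can meet.
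\begin{itemize}
\item[$(**)$] If $w\neq w'$ and $\ell_w(t)=\ell_{w'}(t)$ for some $t$, then the unordered pair $\{w_j,w'_j\}$ is the same at all positions $j$ where the words differ.
\end{itemize}
To see this, put $d_j=v_{w_j}-v_{w'_j}$. Write $\beta_j(t)=\mu_j^2(t-t_j)$, where $t_j=h_a+1/\mu_j$ for $j$ in block $a$. The vectors $\sum\mu_j^2d_j$ and $\sum\mu_j^2t_jd_j$ are linearly dependent, so
$$\sum_{i<j}\mu_i^2\mu_j^2\,(t_j-t_i)\det(d_i,d_j)=0.$$
The factor $\mu_i^2\mu_j^2(t_j-t_i)$ is a non-zero polynomial, and each of its monomials involves exactly the two variables $\mu_i$ and $\mu_j$. By algebraic independence, all the determinants vanish. Now~$(*)$ gives~$(**)$.

Let $w\neq w'$. If $\ell_w-\ell_{w'}$ never vanishes, then $\mathcal B_w$ and $\mathcal B_{w'}$ are disjoint for small $\delta$, by compactness. Otherwise, by~$(**)$, the words differ only by exchanges of two letters $r,r'$ within one block $a$. Name them so that $w$ has $r$ at the first difference. Then $d_j=\sigma_j(v_r-v_{r'})$ with $\sigma$ as in Step~3, and~(\ref{e:sums}) gives
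$$\ell_w(t)-\ell_{w'}(t)=S_2(t-T)(v_r-v_{r'}),\qquad b_w(T)-b_{w'}(T)=\kappa(\hat o_r-\hat o_{r'}).$$
Suppose that the two bundles meet at a height $t_\delta$ for arbitrarily small $\delta$. Then $S_2(t_\delta-T)/(\delta h)$ is bounded. Dividing by $\delta h$ and passing to a convergent subsequence, we find $u\in\R$ and $q,q'\in\mathcal B(T)$ with
$$uv_r+\frac{\kappa\hat o_r+q}{h}=uv_{r'}+\frac{\kappa\hat o_{r'}+q'}{h}.$$
This contradicts~(W1). Hence the copies in $\mathcal F$ are pairwise disjoint for small $\delta$.

\medskip\noindent\emph{Step 5: a caged point.}
Let at least an $\eps$ fraction of the tips be marked. By Step~1, at least an $\eps/2$ fraction of the bundles contain a triple. So one triple, say at the end $a$, occurs in at least a $\theta$ fraction of the bundles. Fix the letters outside block $a$ so that this remains true. By Theorem~\ref{t:dhj}, there is a combinatorial line $\{w(r):r\in\Sigma_a\}$ in block $a$ all of whose bundles contain this triple.

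Let $J$ be its set of variable positions, and apply~(\ref{e:sums}) to the indicator $\sigma$ of $J$. There is an affine function $c(t)$, depending on $\delta$ but not on $r$, such that
$$\mathcal B_{w(r)}(t)=c(t)+S_2(t-T)v_r+\delta\,\bigl(S_1(t-h_a)\hat o_r+\mathcal B(t)\bigr).$$
Introduce affine coordinates $(\bar q,u)$ by
$$t=T+\frac{\delta hu}{S_2},\qquad q=c(t)+\delta h\,\bar q.$$
In these coordinates, on any bounded set, $\mathcal B_{w(r)}$ consists of pieces of caps whose bounding planes converge to those of $W_r(\kappa,T)$ as $\delta\to 0$.

We claim that all other bundles leave every bounded set. In the original coordinates such a set shrinks to the point $(\ell_{w(r)}(T),T)$, which does not depend on $r$. So it suffices to rule out a word $w'$ off the combinatorial line with $\ell_{w'}(T)=\ell_{w(r)}(T)$. There are two cases.
\begin{itemize}
\item Suppose that $w'$ differs from the words $w(r)$ at a position $i\notin J$. Take $j\in J$. As $|\Sigma_a|\geqslant 4$, we can choose $r$ different from $w'_j$ and from both letters at position $i$. Then positions $i$ and $j$ violate~$(**)$ for $w'$ and $w(r)$.
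\item Otherwise $w'$ has two different letters on $J$. Any $r$ different from both violates~$(**)$.
\end{itemize}

By~(W2) and Remark~\ref{r:stable}, for small $\delta$ the cage of our triple is realized by the caps of the tips $\phi(r)$ in the bundles $\mathcal B_{w(r)}$, and nothing else meets its ball. These tips carry exactly the marks of the triple. Hence the point surrounded by the cage is caged.
\end{proof}

\section{Bounds for face guards}\label{s:5}

\begin{proof}[Proof of Theorem~\ref{t:faces}]
Let $K$ be a square pyramid with its apex at height $0$ and its base at height $1$. It is a tower with one tip. Let $\mathcal F$ be given by Theorem~\ref{t:main}, and let $k=|\mathcal F|$. Take a large box that contains $\mathcal F$, extends below height $0$, and has its top face at height $1$. Remove the pyramids from the box, and let $\mathcal P$ be the closure of what remains. Then $\mathcal P$ is homeomorphic to a ball and has $4k+6$ faces.

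Consider a set of faces that guards $\mathcal P$. If a pyramid has exactly one guard among its lateral faces, mark its tip with that face. If it has none, mark its tip with any lateral face.

Suppose that a point $p$ is caged. Then $p$ is interior to $\mathcal P$, and every boundary point that it sees lies on one of the initial segments in the definition. Such a point lies on the cap of a marked tip and outside the closed marked face, so it belongs to no guard. This is impossible. Therefore fewer than $\eps k$ tips are marked, and there are at least $2(1-\eps)k$ guards.

To obtain a prescribed large number $f$ of faces, put $\lfloor(f-6)/(4k)\rfloor$ horizontal translates of $\mathcal F$, with disjoint convex hulls, into one box. The argument applies to each translate separately. Fewer than $4k$ faces are missing, and they can be added by cutting off vertices below height $0$. The number of guards is then at least $(1-\eps)f/2-O(k)$, as required.

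An open face sees no more than its closure, so the lower bound also holds for open guards. The matching upper bound of $\lfloor f/2\rfloor-1$ open or closed guards is~\cite[Theorem~3.1]{faceguards}.
\end{proof}

\section{Lower bounds for edge guards}\label{s:6}

For edges we mark every tip that has at most one guard among its incident edges, using the guard as the mark if there is one. As before, a caged point sees no guard. So all but an $\eps$ fraction of the tips need two guards, and it remains to find a solid with many tips and few edges.

\begin{lemma}\label{l:solid}
There is a polyhedron $H$ in the slab $0\leqslant t\leqslant 1$, homeomorphic to a ball, with $13$ edges and two tips at each end. Every tip has degree $3$, and no edge joins two tips.
\end{lemma}
\begin{proof}
Use coordinates $(x,y,z)$, and let a prime denote the half-turn $(x,y,z)\mapsto(-x,-y,z)$. Put
\begin{gather*}
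A=(1,2,0),\qquad B=(1,-2,0),\qquad C=(2,1,1),\\
U=(2,-1,1),\qquad D=(4,1,3).
\end{gather*}
The convex polyhedron
$$0\leqslant z\leqslant 1,\qquad |x|\leqslant 1+z,\qquad |y|\leqslant 2-z$$
has the rectangles $ABA'B'$ and $CUC'U'$ as opposite faces. Attach the tetrahedra $DCUC'$ and $D'C'U'C$ to the second rectangle. They lie on opposite sides of the plane $x=2y$ and share only the segment $CC'$. So the union $H$ is a ball.

The point $D$ lies on both planes $x=1+z$ and $y=z-2$. Hence the triangles $DCU$ and $DUC'$ merely extend existing faces, and $U$ is an interior point of an edge $BD$. The same happens at $D'$. The edges of $H$ are therefore $CC'$ and the twelve segments
\begin{gather*}
AB,\ AB',\ AC;\qquad A'B',\ A'B,\ A'C';\\
DB,\ DC,\ DC';\qquad D'B',\ D'C',\ D'C.
\end{gather*}

The function $x+3y$ equals $7$ at $A$ and $D$, equals $-7$ at $A'$ and $D'$, and equals $\pm5$ at the other four vertices. Take $t=(x+3y+7)/14$ as the height. The tips are then $A$, $D$, $A'$, and $D'$.
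\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edges}]
Apply Theorem~\ref{t:main} to $K=H$, and remove the interiors of the $k$ copies from a large box that contains them in its interior. The resulting polyhedron has $13k+12$ edges. At least $4(1-\eps)k$ tips need two guards, and no edge serves two tips. So $8(1-\eps)k$ guards are necessary. Since $k\geqslant N$ tends to infinity as $\eps\to0$, this proves the claim for polyhedra with cavities.

To obtain a ball, we join copies of $H$ into long chains. Let $K_1=H$. Given $K_i$, choose one of its upper tips $V$ and one edge at $V$. Take affine coordinates with origin $V$, the same horizontal planes, and this edge vertical. Let $K_{i+1}$ be the image of $K_i$ under $(q,t)\mapsto(2q,-t)$. The factor $2$ moves the other tip, so $K_i$ and $K_{i+1}$ meet only at $V$.

Define $K_1,\dots,K_s$ in this way. In one last step, apply the map to the cone of $K_s$ at $V$ instead, and cut its image at height $s+1$ to get a triangular pyramid $K_{s+1}$. The resulting tower has $4s+1$ tips, and its polyhedra have $13s+6$ edges in total. Let $\mathcal F$ be given by Theorem~\ref{t:main}, and let $k=|\mathcal F|$.

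At each junction $V$ of each copy, slide the entire upper part down along the chosen edge, lowering it by a small amount $\xi$. In suitable local coordinates, the two solids near $V$ become
$$\{x,y\geqslant 0,\ x+y\leqslant -t\}\qquad\text{and}\qquad\{x,y\geqslant 0,\ x+y\leqslant 2(t+\xi)\}.$$
They are now joined through a triangular neck. Their two edges on the $t$ axis merge, the other four edges get shorter, and one new edge appears where the slanted faces meet. So each copy becomes a ball with $13s+6$ edges.

For small $\xi$ the copies remain disjoint. There are finitely many markings, and by the compactness argument of Remark~\ref{r:stable}, the initial segments of a caged point stay uniformly away from all tips, all marks, and everything outside the caps of marked tips. Hence the conclusion of Theorem~\ref{t:main} persists for small $\xi$, and the caged points do not see the new edges.

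The bases of the top pyramids lie in one horizontal plane. Take a large box with its top face in this plane, and remove the chains as in Section~\ref{s:5}. We obtain a ball with $(13s+6)k+12$ edges. In any guarding set, at least $(1-\eps)(4s+1)k$ of the original tips have two guards among their edges. Only the $sk$ merged edges serve two tips. So the number of guards is at least
$$2(1-\eps)(4s+1)k-sk\geqslant(7-8\eps)\,sk.$$
Taking $s$ large and $\eps$ small gives the constant $7/13$.
\end{proof}

\section{Triangulated polyhedra}\label{s:7}

In a polygon, a point at the center of a pinwheel sees just one endpoint of each visible side. The next lemma says that this has no analogue in space. It is related to the fact that a point seeing no vertex has both clockwise and counterclockwise swirls in its view (see~\cite{tuv}), but we give a direct proof.

\begin{lemma}\label{l:pair}
Let $p$ be an interior point of a polyhedron that lies in the plane of no face. Then $p$ sees two edges of a common face.
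\end{lemma}
\begin{proof}
Suppose not. In particular, $p$ sees no vertex. Choose a line $\ell$ through $p$ such that no plane through $\ell$ contains an edge. For a direction $d$, let $\pi(d)$ be the first boundary point on the ray from $p$ in direction $d$. Call $d$ \emph{critical} if $\pi(d)$ lies on an edge.

Let $\Gamma$ be an oriented plane through $\ell$. Its finitely many critical directions cut its circle of directions into open arcs, on each of which $\pi$ stays in the interior of one face. A face subtends less than a half-turn, so there are at least three arcs. Say that a critical direction $d$ \emph{belongs} to an adjacent arc if $\pi$ is continuous at $d$ from the side of that arc. In that case $\pi(d)$ lies on an edge of the face of the arc.

Every critical direction $d$ belongs to some adjacent arc. Indeed, each of the two faces at $\pi(d)$ meets $\Gamma$ in a segment that leaves $\pi(d)$ to one side of the ray, and $\pi$ is continuous precisely from the sides on which such a segment lies. On the other hand, the two ends of an arc cannot both belong to it. Since $\Gamma$ meets each edge at most once, that would give two visible edges of one face.

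There are as many arcs as critical directions. Hence either every critical direction belongs only to the following arc, or every one belongs only to the preceding arc. The alternative that holds does not change when $\Gamma$ is rotated slightly about $\ell$, because a critical direction persists, and its two faces stay on the same side. But a half-turn brings $\Gamma$ back to itself with the opposite orientation, which exchanges the alternatives. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:triang}]
The dual graph of the boundary is cubic. It has no bridge, since each of its edges lies on the cycle of faces around a vertex. By Petersen's theorem~\cite{petersen}, every bridgeless cubic graph has a perfect matching. This gives $m/3$ edges of the polyhedron, exactly one on each face.

Put guards on the other $2m/3$ edges. By Lemma~\ref{l:pair}, they guard a dense subset of the polyhedron. The region seen by finitely many closed edges is closed, so they guard everything.

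For the lower bound, apply Theorem~\ref{t:main} to a tetrahedron with one tip at each end, and remove the interiors of the $k$ copies from a large tetrahedron. The result has $6k+6$ edges. In all but $2\eps k$ of the copies, both tips need two guards. The two tips share only one edge, so at least $3(1-2\eps)k$ guards are necessary.
\end{proof}

The worst-case fraction of edges needed now lies between $7/13$ and $5/6$ for polyhedra homeomorphic to a ball, between $8/13$ and $5/6$ for all polyhedra, and between $1/2$ and $2/3$ for triangulated ones. Determining these three constants remains open.

\end{document}
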